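\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper, margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Car}{\mathcal{C}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Newton over Hodge for exponential sums on curves\\ via the Cartier operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Kramer-Miller's theorem that, in odd characteristic, the Newton polygon of an exponential sum on a curve lies above the Hodge polygon defined by its Swan conductors. By the functional equation, only the first half of the polygon has to be bounded. We show that for this half it is enough to know the Verschiebung of the Artin--Schreier cover modulo $p$, where it is given by the Cartier operator. The estimate then follows from the binomial theorem and Riemann--Roch. The proof involves only finite matrices, and we lift neither the curve nor its Frobenius.
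\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}
Fix an odd prime $p$, a field $k=\F_q$ with $q=p^a$, and a primitive $p$-th root of unity $\zeta_p$. A regular function $f$ on a smooth affine curve $U/k$ gives rise to exponential sums and to an $L$-function,
\[
S_n(f)=\sum_{x\in U(\F_{q^n})}\zeta_p^{\Tr_{\F_{q^n}/\F_p}f(x)},\qquad
L(f,U,s)=\exp\Big(\sum_{n\geq 1}S_n(f)\frac{s^n}{n}\Big).
\]
Weil determined the complex absolute values of the reciprocal roots of $L(f,U,s)$. Their $p$-adic valuations vary with $f$, and one looks for a lower bound of the kind that Mazur \cite{Mazur} proved for varieties. Kramer-Miller \cite{KM} found such a bound on curves of any genus, through a substantial extension of Dwork's $p$-adic analysis. Here we derive his theorem from a calculation with differentials in characteristic $p$.

\subsection{Statement of main theorem}\label{ss:statement}

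\subsubsection{Exponential sums on curves}
Let $X$ be the smooth compactification of $U$, geometrically connected of genus $g$. Suppose that $f$ is not of the form $u^p-u$ over $\overline{k}$. Then $Y^p-Y=f$ defines a geometrically connected cover $r:C\to X$ of smooth proper curves, with group $G\cong\Z/p\Z$. Extending $k$ does not change $q$-adic Newton polygons, so we take all points of $X-U$ to be rational. Let $\tau_1,\dots,\tau_m$ be the branch points of $r$, with Swan conductors $d_1,\dots,d_m$, and let $c$ be the number of remaining points of $X-U$. For a nontrivial character $\rho:G\to\Z_p[\zeta_p]^\times$, put
\[
L(\rho,s)=\prod_{x\neq\tau_1,\dots,\tau_m}\big(1-\rho(\Frob_x)s^{\deg x}\big)^{-1},
\]
the product being over closed points of $X$. We write $NP_q$ for the $q$-adic Newton polygon.

\begin{theorem}[{Kramer-Miller \cite[Theorem 1.1]{KM}}]\label{thm:main}
The polygon $NP_q(L(\rho,s))$ lies on or above the polygon $HP$ with slopes
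\[
\{\underbrace{0,\dots,0}_{g+m-1}\}\sqcup\{\underbrace{1,\dots,1}_{g+m-1}\}\sqcup
\bigsqcup_{i=1}^m\Big\{\frac1{d_i},\dots,\frac{d_i-1}{d_i}\Big\},
\]
and the two have the same endpoints. The same holds for $NP_q(L(f,U,s))$ once $c$ further slopes $0$ are added to $HP$.
\end{theorem}

\subsubsection{Zeta functions of Artin--Schreier covers}
Write $P_Z(s)$ for the numerator of the zeta function of a curve $Z$. We have the classical factorization
\begin{equation}\label{eq:factor}
P_C(s)=P_X(s)\prod_{\rho\neq1}L(\rho,s),
\end{equation}
in which every factor is a polynomial. As in \cite{KM}, the theorem therefore bounds the Newton polygon of $C$.

\begin{corollary}
The polygon $NP_q(P_C)$ lies on or above the polygon whose slopes are those of $NP_q(P_X)$ together with $p-1$ copies of those of $HP$.
\end{corollary}

\subsection{Idea of proof and previous work}

\subsubsection{Previous work}
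On $\mathbb{A}^1$ and $\mathbb{G}_m$ the theorem goes back to Robba \cite{Robba}, who used Dwork's method. Adolphson and Sperber \cite{AS} treated tori of any dimension. For a general curve, the proof in \cite{KM} lifts Frobenius by means of a tame Belyi map, estimates two kinds of local $U_p$ operator, compares local and global Frobenius structures of an overconvergent $F$-crystal, and bounds the Fredholm determinant in the Monsky trace formula. The later generalizations and refinements in \cite{KM2,KMU} rest on the same construction. We know of no earlier proof in arbitrary genus that avoids it.

Several of our ingredients come from other work on Artin--Schreier curves. Scholten and Zhu \cite{SZ} estimated first slopes of covers of the line using the Verschiebung and higher Cartier operators. The description of regular differentials in Lemma \ref{lem:regular} is classical; see Valentini and Madan \cite{VM}. The filtration by degree in $Y$ and the formula \eqref{eq:cartier} are used by Booher and Cais \cite{BC} to bound $a$-numbers, and for covers of the line a vanishing pattern like that of Lemma \ref{lem:cartier} appears in work of Cais and Ulmer \cite{CU2}. Garnek \cite{Garnek} studies $H^1_{dR}(C)$ as a $k[G]$-module and separates global from local contributions, much as in Lemma \ref{lem:generators}. Our presentation of de Rham classes is the one that Booher, Groen and Kramer-Miller \cite{BGKM} call enhanced differentials of the second kind. Lemma \ref{lem:matrix} is a finite form of the usual estimate for minors in Dwork theory. We prove what we need of all this. What we add is the observation that such calculations modulo $p$ already imply the whole of Theorem \ref{thm:main}, and the choice of generators that shows it.

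\subsubsection{The approach in this article}
The slopes of $L(\rho,s)$ are those of the Verschiebung $V$ on the trace-zero part $N$ of $H^1_{cris}(C)$, which is a module over $W(k)[\zeta_p]$. We choose generators $e_\alpha$ of $N$ and give them weights $h_\alpha\in[0,1]$, the weights below $1$ being the slopes of $HP$ below $1$. Substituting $y=y^p-f$ in the Cartier operator shows that, modulo $p$, the matrix of $V$ satisfies Dwork's estimate
\[
v_p(b_{\alpha\beta})\geq h_\alpha+\frac{h_\alpha-h_\beta}{p-1}.
\]
The second summand cancels out of the characteristic polynomial. We know nothing about the error term except that it is divisible by $p$. But $\frac12+\frac1{p-1}\leq1$, so the estimate holds for the true matrix once the first summand is replaced by $\min(h_\alpha,\frac12)$. This bounds the first half of the Newton polygon, and symmetry gives the second half.

Apart from the classical theory of curves, we quote only the general properties of $H^1_{cris}$ listed in \S\ref{ss:cris}. They hold for every curve and say nothing about ramification.

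\subsection{Further work}
Like \cite{KM}, we assume $p\geq3$. The assumption enters only through the inequality $\frac12+\frac1{p-1}\leq1$. We do not treat the characters of higher order covered by \cite{KM2}, and it would be interesting to know whether the method extends to them.

\subsection{Outline}
After fixing notation in \S\ref{s:notation}, we construct differentials with prescribed poles in \S\ref{s:global} and make two local estimates in \S\ref{s:local}. These are transferred to $N$ in \S\ref{s:crystal}. The linear algebra is in \S\ref{s:newton}, and \S\ref{s:finish} concludes.

\section{Notation}\label{s:notation}

\subsection{Conventions}
Until \S\ref{s:finish} we assume $m\geq1$. Let $P_i$ be the unique point of $C$ above $\tau_i$. Let $W=W(k)$, with Frobenius $\sigma$, and normalize valuations by $v_p(p)=v_q(q)=1$. Let $\gamma\in G$ act by $Y\mapsto Y+1$, and put
\[
\delta=\gamma-1,\qquad T=1+\gamma+\dots+\gamma^{p-1},
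\]
so that $T\equiv\delta^{p-1}\pmod p$. Our coefficient rings are
\[
R=W[G]/(T)\cong W[\zeta_p],\qquad A=R/pR=k[\delta]/(\delta^{p-1}).
\]
The ring $R$ is a discrete valuation ring with uniformizer $\delta$, and $v_p(\delta)=\frac1{p-1}$. We extend $\sigma$ to $R$ by $\sigma(\gamma)=\gamma$. We write $v_\delta$ for the $\delta$-adic order on $A$, with $v_\delta(0)=\infty$.

\subsection{Local expansions}
For each closed point $x\in X$ choose $y_x\in Y+k(X)$ in Artin--Schreier standard form. This means that $f_x=y_x^p-y_x\in k(X)$ is regular at $x$ if $x$ is not a branch point, and has a pole of order $d_i$, prime to $p$, if $x=\tau_i$. For $x\in U$ we take $y_x=Y$.

A rational differential on $C$ has a unique expression
\begin{equation}\label{eq:eta}
\omega=\sum_{j=0}^{p-1}y_x^j\,\eta_j
\end{equation}
with $\eta_j$ rational differentials on $X$. Its \emph{degree} and \emph{leading coefficient} as a polynomial in $y_x$ do not depend on $x$. The operator $\delta$ kills differentials of degree $0$. In degree $j>0$ it lowers the degree by one and multiplies the leading coefficient by $j$. Hence $T\omega=0$ if and only if $\deg\omega\leq p-2$, and such $\omega$ form an $A$-module. If $x$ is not a branch point, then $\cO_{X,x}[y_x]$ is \'etale over $\cO_{X,x}$, so $\omega$ is regular above $x$ if and only if every $\eta_j$ is regular at $x$.

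At $\tau_i$, write $y_i,f_i$ for $y_{\tau_i},f_{\tau_i}$ and fix a uniformizer $t_i$ on $X$. The polynomials in $k[y_i]$ of degree at most $p-2$ form a free $A$-module with basis $y_i^{p-2}$, and
\begin{equation}\label{eq:degree}
\deg(\kappa\cdot y_i^{p-2})=p-2-v_\delta(\kappa)\qquad(0\neq\kappa\in A).
\end{equation}
Expanding the $\eta_j$ as Laurent series, we can thus write any $\omega$ of degree at most $p-2$ as
\[
\omega=\sum_{n\in\Z}\big(\kappa_{i,n}(\omega)\cdot y_i^{p-2}\big)\,t_i^{-n}\frac{dt_i}{t_i},
\qquad \kappa_{i,n}(\omega)\in A.
\]
The maps $\kappa_{i,n}$ are $A$-linear.

\section{Global setup}\label{s:global}

Let $E$ be the $A$-module of rational differentials on $C$ that have degree at most $p-2$, are regular away from the $P_i$, and satisfy $\kappa_{i,n}=0$ for all $i$ and all $n\geq d_i$. Put
\[
J=\{(i,n): 1\leq i\leq m,\ 1\leq n<d_i\}.
\]

\begin{lemma}\label{lem:generators}
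The map $(\kappa_\alpha)_{\alpha\in J}:E\to A^J$ is surjective. Its kernel is generated over $A$ by $g+m-1$ elements.
\end{lemma}

\begin{proof}
For a divisor $D$ on $X$ and $0\leq j\leq p-2$, let $\cF_j(D)$ be the coherent sheaf on $X$ of rational differentials on $C$ whose stalk at $x$ is $\bigoplus_{\nu=0}^{j}y_x^\nu\,\Omega_X(D)_x$. Put $\cF_{-1}(D)=0$. Taking the coefficient of $y_x^j$ gives exact sequences
\[
0\to\cF_{j-1}(D)\to\cF_j(D)\to\Omega_X(D)\to0.
\]
Let $S=\sum\tau_i$. Since $S>0$, we have $H^1(\Omega_X(S))=0$ and $\dim H^0(\Omega_X(S))=g+m-1$. By induction, $H^1(\cF_j(S))=0$ for every $j$.

We have $E=H^0(\cF_{p-2}(\sum d_i\tau_i))$, and the $\kappa_\alpha$ identify the sections of the torsion sheaf $\cF_{p-2}(\sum d_i\tau_i)/\cF_{p-2}(S)$ with $A^J$. So our map is surjective, with kernel $H^0(\cF_{p-2}(S))$. This kernel is filtered by the $H^0(\cF_j(S))$, and every graded piece is $H^0(\Omega_X(S))$. For $j\geq1$, the operator $\delta$ maps the $j$-th piece to the $(j-1)$-st by multiplication by $j\neq0$. Hence lifts of a basis of the top piece generate the kernel over $A$.
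\end{proof}

Fix generators $\omega_\alpha$ ($\alpha\in I_0$) of the kernel, with $|I_0|=g+m-1$, and lifts $\omega_\alpha\in E$ ($\alpha\in J$) of the standard basis of $A^J$. Then every $\omega\in E$ satisfies
\begin{equation}\label{eq:expand}
\omega\in\sum_{\alpha\in J}\kappa_\alpha(\omega)\,\omega_\alpha+\sum_{\alpha\in I_0}A\,\omega_\alpha.
\end{equation}
Define the \emph{weights} $h_\alpha=0$ for $\alpha\in I_0$ and $h_\alpha=n/d_i$ for $\alpha=(i,n)\in J$. By construction,
\begin{equation}\label{eq:weight}
\kappa_{i,n}(\omega_\beta)=0\quad\text{for all $i$ and all $n>h_\beta d_i$}.
\end{equation}

\section{Local estimates and the Cartier operator}\label{s:local}

In this section we fix a branch point and drop the index $i$. We have $\ord_P t=p$ and $\ord_P y=-d$. As $p\nmid d$, the form $dy$ has order $-d-1$ at $P$, and $dy=-df$ is a unit times $t^{-d}\,dt/t$. It follows that
\begin{equation}\label{eq:order}
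\ord_P\Big(y^j\,t^{-n}\frac{dt}{t}\Big)=(p-1-j)d-pn-1.
\end{equation}
Let $\omega=\sum_{j=0}^{p-2}y^j\eta_j$ be a differential of degree at most $p-2$, written as in \eqref{eq:eta}.

\begin{lemma}\label{lem:regular}
If $\omega$ is regular at $P$, then so is each $y^j\eta_j$, and $v_\delta(\kappa_n(\omega))\geq pn/d-1$ for all $n$. In particular, $\kappa_n(\omega)=0$ for $n\geq d$.
\end{lemma}

\begin{proof}
By \eqref{eq:order}, the nonzero terms $y^j\eta_j$ have distinct orders modulo $p$, so each is regular. Hence $y^jt^{-n}\,dt/t$ can occur in $\omega$ only if $p-1-j>pn/d$. Now apply \eqref{eq:degree}.
\end{proof}

Recall that the Cartier operator $\Car$ is additive, satisfies $\Car(u^p\omega)=u\,\Car(\omega)$, and commutes with separable pullback. On Laurent series it acts term by term, sending $t^{-n}\,dt/t$ to $t^{-n/p}\,dt/t$ if $p\mid n$ and to $0$ otherwise.

\begin{lemma}\label{lem:cartier}
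Let $h\geq0$, and suppose that $\kappa_n(\omega)=0$ for all $n>hd$. Then $\Car\omega$ has degree at most $p-2$, and $v_\delta(\kappa_n(\Car\omega))\geq pn/d-h$ for all $n$.
\end{lemma}

\begin{proof}
Substituting $y=y^p-f$ and expanding gives
\begin{equation}\label{eq:cartier}
\Car(y^j\eta_j)=\sum_{\nu=0}^j\binom{j}{\nu}\,y^{j-\nu}\,\Car\big((-f)^\nu\eta_j\big).
\end{equation}
The form $f^\nu\eta_j$ involves $t^{-n}\,dt/t$ only for $n\leq(\nu+h)d$. Its image under $\Car$ therefore involves $t^{-n}\,dt/t$ only when $\nu\geq pn/d-h$. So the coefficient of $t^{-n}\,dt/t$ in $\Car\omega$ has degree at most $p-2-(pn/d-h)$ in $y$, and \eqref{eq:degree} applies.
\end{proof}

\section{The crystal associated to the cover}\label{s:crystal}

\subsection{Crystalline cohomology of curves}\label{ss:cris}
Let $Z$ be a smooth proper geometrically connected curve over $k$, and let $\Sigma$ be a nonempty finite set of rational points of $Z$. Since $Z-\Sigma$ is affine, we may compute de Rham cohomology using sections on $Z-\Sigma$ and principal parts along $\Sigma$. Thus a class in $H^1_{dR}(Z)$ is given by a pair
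\[
[\omega,(u_P)_{P\in\Sigma}],\qquad \omega\in\Omega_Z(Z-\Sigma),\quad u_P\in k(Z)/\cO_{Z,P},\quad
\omega-du_P\text{ regular at }P,
\]
and the class is zero if and only if the pair is $(du,(u)_P)$ for some $u\in\cO_Z(Z-\Sigma)$. In particular, $\omega\mapsto[\omega,0]$ is injective on $H^0(Z,\Omega_Z)$. We use $\Sigma=\{\tau_i\}$ on $X$ and $\Sigma=\{P_i\}$ on $C$.

Let $M_Z=H^1_{cris}(Z/W)$, which is the Dieudonn\'e module of the $p$-divisible group of the Jacobian. It is a free $W$-module of finite rank, functorial in $Z$, with a $\sigma^{-1}$-semilinear endomorphism $V=pF^{-1}$. We use three standard facts.
\begin{enumerate}
\item[(C1)] We have $\det(1-sV^a\mid M_Z)=P_Z(s)$. For $F^a$ this is \cite{KatzMessing}, and $V^a=qF^{-a}$ has the same characteristic polynomial by the functional equation.
\item[(C2)] Functorially, $M_Z/pM_Z=H^1_{dR}(Z)$. For any pair as above, $\Car\omega$ is regular on $Z$ and $V[\omega,(u_P)]=[\Car\omega,0]$. See \cite[\S5, Corollary 5.11]{Oda}; the formula is recalled in \cite[\S4]{CU1}.
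\item[(C3)] Poincar\'e duality is a perfect pairing on $M_Z$ \cite{Berthelot}. The transpose $r_*$ of the pullback $r^*:M_X\to M_C$ satisfies $r^*r_*=T$. This is the corresponding identity for pullback and norm on Jacobians.
\end{enumerate}

\subsection{The trace-zero part}
Let $N=\ker(T:M_C\to M_C)$. This is a torsion-free, hence free, $R$-module of finite rank. The operator $V$ is $\sigma^{-1}$-semilinear on it, so $V^a$ is $R$-linear.

\begin{lemma}\label{lem:N}
We have $N/pN=\ker(T\mid H^1_{dR}(C))$ and $\det_W(1-sV^a\mid N)=P_C(s)/P_X(s)$.
\end{lemma}

\begin{proof}
We first show that $r^*$ is injective modulo $p$. Suppose that the class $[\eta,(u_i)]$ on $X$ pulls back to zero. Then $\eta=du$ for some function $u$ on $C$, regular away from the $P_i$, with $u-u_i$ regular at $P_i$. Since $\gamma$ fixes $P_i$, the function $\delta u=\delta(u-u_i)$ is regular at $P_i$ and vanishes there. It is thus regular everywhere, and so is zero. Hence $u\in k(X)$, and the class is already zero on $X$.

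By duality, $r_*$ is surjective modulo $p$, hence surjective. As $T=r^*r_*$, the maps $T$ and $r_*$ have the same kernel, both on $M_C$ and on $M_C/pM_C$. So
\[
0\to N\to M_C\xrightarrow{\,r_*\,}M_X\to0
\]
is an exact sequence of free $W$-modules. It is compatible with $V$, because $T$ and $r^*$ are. Reducing it modulo $p$ gives the first claim, and (C1) gives the second.
\end{proof}

\begin{lemma}\label{lem:iota}
There is an $A$-linear map $\iota:E\to N/pN$ of the form $\iota(\omega)=[\omega,(u_i)]$, such that $\iota(\omega)=[\omega,0]$ whenever $\omega$ is regular on $C$.
\end{lemma}

\begin{proof}
We integrate formally with respect to $y=y_i$. The form $dy=-df_i$ comes from $X$ and has a pole of order $d_i+1$ at $\tau_i$. For $\omega\in E$, the $\eta_j$ have poles of order at most $d_i$ there. Hence $\omega=\phi(y)\,dy$ for a unique polynomial $\phi=\sum\phi_jz^j\in\cO_{X,\tau_i}[z]$ of degree at most $p-2$. Let $\Phi=\sum\Phi_jz^j\in\cO_{X,\tau_i}[z]$ be an antiderivative of $\phi$ of degree at most $p-1$, and put $u_i=\Phi(y)$. Only $\Phi_0$ is undetermined, so $u_i$ is well defined modulo $\cO_{C,P_i}$. The form
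\[
du_i-\omega=\sum_{j=0}^{p-1}y^j\,d\Phi_j
\]
is regular at $P_i$, by \eqref{eq:order} with $n\leq-1$. So $\iota(\omega)=[\omega,(u_i)]$ defines a $k$-linear map $E\to H^1_{dR}(C)$. Applying $\gamma$ replaces $\phi(z)$ and $\Phi(z)$ by $\phi(z+1)$ and $\Phi(z+1)$, so $\iota$ commutes with $\gamma$. Its image is then killed by $T$, and lies in $N/pN$ by Lemma \ref{lem:N}.

If $\omega$ is regular at $P_i$, then so is each $\phi_jy^j\,dy$, by Lemma \ref{lem:regular}. Since $dy/y$ has a pole at $P_i$, each $\phi_jy^{j+1}$ is regular there, and hence so is $u_i$.
\end{proof}

\subsection{The matrix of the Verschiebung}
For $\alpha\in I_0\sqcup J$, let $e_\alpha\in N$ be any lift of $\iota(\omega_\alpha)$. Adjoin to these an arbitrary $R$-basis $e_\alpha$ ($\alpha\in I_1$) of $N$, and give its members weight $h_\alpha=1$. We obtain a redundant generating family indexed by $I=I_0\sqcup J\sqcup I_1$.

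\begin{proposition}\label{prop:matrix}
We can write $Ve_\beta=\sum_{\alpha\in I}b_{\alpha\beta}e_\alpha$ for all $\beta\in I$, with $b_{\alpha\beta}\in R$ and
\[
v_p(b_{\alpha\beta})\geq\min\big(h_\alpha,\tfrac12\big)+\frac{h_\alpha-h_\beta}{p-1}.
\]
\end{proposition}

\begin{proof}
Fix $\beta$. By (C2), the reduction of $Ve_\beta$ modulo $p$ is $[\xi,0]$ for a regular differential $\xi$ on $C$. This class is killed by $T$, so $T\xi=0$. Thus $\xi\in E$ by Lemma \ref{lem:regular}, and $[\xi,0]=\iota(\xi)$ by Lemma \ref{lem:iota}. We claim that
\[
v_\delta(\kappa_\alpha(\xi))\geq ph_\alpha-h_\beta\qquad(\alpha\in J).
\]
If $\beta\in I_1$, this is Lemma \ref{lem:regular}. Otherwise $\xi=\Car\omega_\beta$ by (C2), and it follows from \eqref{eq:weight} and Lemma \ref{lem:cartier}.

Expand $\xi$ as in \eqref{eq:expand}. Lift each coefficient to an element $b_{\alpha\beta}\in R$ of the same $\delta$-adic order, lifting $0$ to $0$. Then
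\[
v_p(b_{\alpha\beta})\geq\frac{ph_\alpha-h_\beta}{p-1}=h_\alpha+\frac{h_\alpha-h_\beta}{p-1}\qquad(\alpha\in I_0\sqcup J),
\]
the inequality being trivial for $\alpha\in I_0$. The difference $Ve_\beta-\sum_{\alpha\in I_0\sqcup J}b_{\alpha\beta}e_\alpha$ lies in $pN$. It therefore equals $\sum_{\alpha\in I_1}b_{\alpha\beta}e_\alpha$ with $b_{\alpha\beta}\in pR$, and since $p\geq3$,
\[
v_p(b_{\alpha\beta})\geq1\geq\frac12+\frac{h_\alpha-h_\beta}{p-1}\qquad(\alpha\in I_1).\qedhere
\]
\end{proof}

\section{Semilinear operators and Newton polygons}\label{s:newton}

\begin{lemma}\label{lem:matrix}
Let $V$ be a $\sigma^{-1}$-semilinear endomorphism of a free $R$-module $N$ with a finite generating family $(e_\alpha)_{\alpha\in I}$. Suppose that $Ve_\beta=\sum_\alpha b_{\alpha\beta}e_\alpha$, where
\[
v_p(b_{\alpha\beta})\geq\mu_\alpha+w_\alpha-w_\beta
\]
for real numbers $\mu_\alpha,w_\alpha$. Let $H(n)$ be the sum of the $n$ smallest $\mu_\alpha$. Then for $n\leq\operatorname{rank}N$, the $q$-adic valuations of any $n$ eigenvalues of $V^a$, counted with multiplicity, have sum at least $H(n)$.
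\end{lemma}

\begin{proof}
The matrix $B=(b_{\alpha\beta})$ defines a $\sigma^{-1}$-semilinear operator on $R^I$, of which $(N,V)$ is a quotient. So the eigenvalues of $V^a$ are a submultiset of those of
\[
B'=B\,\sigma^{-1}(B)\cdots\sigma^{1-a}(B).
\]
For $K\subset I$ put $w(K)=\sum_{\alpha\in K}w_\alpha$. An $n\times n$ minor of $\sigma^{-j}(B)$ with rows $K$ and columns $K'$ has $v_p\geq H(n)+w(K)-w(K')$. By the Cauchy--Binet formula, the coefficient of $s^n$ in $\det(1-sB')$ is
\[
(-1)^n\sum_{K_0,\dots,K_{a-1}}\ \prod_{j=0}^{a-1}\det\big(\sigma^{-j}(B)_{K_j,K_{j+1}}\big),
\]
where the $K_j$ run over the $n$-element subsets of $I$ and $K_a=K_0$. The terms $w(K_j)$ cancel in each product, so this coefficient has $v_q\geq H(n)$. As $H$ is convex, $NP_q(\det(1-sB'))$ lies on or above its graph. This is the assertion for nonzero eigenvalues, and a zero eigenvalue has infinite valuation.
\end{proof}

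\section{Finishing the proof of Theorem \ref{thm:main}}\label{s:finish}

\subsection{Reduction to the first half}
We now allow $m=0$. The $p-1$ polynomials $L(\rho,s)$ are conjugate under $\Gal(\Q_p(\zeta_p)/\Q_p)$. They therefore have the same degree $\ell$ and the same slopes $0\leq\lambda_1\leq\dots\leq\lambda_\ell$. By \eqref{eq:factor}, the slopes of $P_C/P_X$ are the $\lambda_j$, each repeated $p-1$ times. The Riemann--Hurwitz formula gives
\[
\ell=2g-2+\sum_{i=1}^m(d_i+1),
\]
which is also the length of $HP$. Let $\theta_1\leq\dots\leq\theta_\ell$ be the slopes of $HP$. We have
\[
\lambda_j+\lambda_{\ell+1-j}=1,\qquad\theta_j+\theta_{\ell+1-j}=1,
\]
the first by the functional equations of $P_C$ and $P_X$, and the second by inspection. Hence $\Delta(n)=\sum_{j\leq n}(\lambda_j-\theta_j)$ satisfies $\Delta(\ell-n)=\Delta(n)$. In particular the endpoints agree, and it suffices to prove $\Delta(n)\geq0$ for $n\leq\ell/2$. In this range $\theta_n\leq\frac12$.

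\subsection{The first half}
If $m=0$, then $\theta_n=0$ for $n\leq\ell/2$ and there is nothing to prove. Let $m\geq1$, and put $Q(s)=\det_R(1-sV^a\mid N)$. By Lemma \ref{lem:N}, the norm of $Q$ from $R$ to $W$ is $P_C/P_X$. This norm is a product of $p-1$ conjugates of $Q$, all with the same slopes. So the slopes of $Q$ are $\lambda_1,\dots,\lambda_\ell$.

By Proposition \ref{prop:matrix}, Lemma \ref{lem:matrix} applies with $\mu_\alpha=\min(h_\alpha,\frac12)$ and $w_\alpha=h_\alpha/(p-1)$. The weights $h_\alpha$ less than $1$ are exactly the $\theta_j$ less than $1$, with multiplicity. For $n\leq\ell/2$ we have $\theta_n\leq\frac12$, so the $n$ smallest $\mu_\alpha$ are $\theta_1,\dots,\theta_n$. Therefore
\[
\lambda_1+\dots+\lambda_n\geq\theta_1+\dots+\theta_n,
\]
which proves the theorem for $L(\rho,s)$.

Finally, choose $\rho$ with $\rho(\gamma)=\zeta_p$. Comparing Euler products gives
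\[
L(f,U,s)=L(\rho,s)\prod_x\big(1-\rho(\Frob_x)s\big),
\]
where $x$ runs over the $c$ points of $X-U$ that are not branch points. Each of these factors contributes one slope $0$, and the second statement follows. \qed

\end{document}
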